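\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,bbm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\oA}{\overline{\mathscr{A}}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\tM}{\widetilde{\mathscr{M}}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\car}{\mathbbm{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
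\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conditionL}{Condition (L)}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Spectral Asymptotics in Type III: Weyl Laws without Tauberian Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known Weyl laws for spectral triples are derived from asymptotic assumptions on heat traces or zeta functions, and their constants are given by a trace. We establish Weyl laws for twisted spectral triples, where the trace becomes a KMS state, and we identify the constants with Haagerup $L_p$-norms. We then show that in type $\mathrm{III}_1$ no asymptotic assumption is needed. Absolute continuity alone forces the Weyl laws up to a slowly varying factor, and a twisted Hochschild cycle forces this factor to converge. For the action of the fundamental group of a closed negatively curved manifold on its boundary, \emph{every} twisted spectral triple satisfies an exact Weyl law, with a dimension prescribed by the algebra. This yields classical and semiclassical Weyl laws for fractional Laplacians on these boundaries.
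\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(\sA,\sH,D)$ be a $p$-summable spectral triple. McDonald--Sukochev--Zanin~\cite{MSZ} and Ponge~\cite{Po1,Po2} gave conditions under which the number of negative eigenvalues of $h^2D^2+V$ is asymptotic to $h^{-p}\tau[V_-^{p/2}]$, where $\tau$ is the noncommutative integral. Answering a question of Connes, Ponge showed that it suffices to know the asymptotics of the heat traces $\Tr[ae^{-tD^2}]$, or the behaviour of the zeta functions $\Tr[a|D|^{-s}]$ on the line $\Re s=p$ (Conditions~(H) and~(Z) of~\cite[Theorem~F]{Po2}).

This leaves two questions. First, what makes such conditions true? On a space with no local model one usually knows the heat kernel only up to multiplicative constants. Second, what happens in type III? The functional $\tau$ is always a trace, so the theory does not reach the twisted spectral triples of Connes--Moscovici~\cite{CM}, which were introduced to treat that case. We answer the second question, and we show that modular theory then gives an answer to the first.

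Throughout, $(\sA,\sH,D)_\sigma$ is a twisted spectral triple. Thus $\sigma$ is a flow on a $C^*$-algebra $\oA$, and the twisted commutators $Da-\sigma_{-i}(a)D$ are bounded for $a$ in a dense subalgebra $\sA$ (see Definition~\ref{def:triple}). Ordinary spectral triples correspond to the trivial flow. We assume neither summability nor Lipschitz regularity. Let $\Pi_0$ be the projection onto $\ker D$, and for $\lambda$ large set
\[
 B=|D|+\Pi_0,\qquad P_\lambda=\car_{[0,\lambda]}(B),\qquad N(\lambda)=\Tr P_\lambda,\qquad \omega_\lambda(a)=\frac{\Tr[aP_\lambda]}{N(\lambda)} .
\]
A \emph{cluster state} is a weak$^*$ cluster point, as $\lambda\to\infty$, of the states $\omega_\lambda$ of $\oA$. For a compact selfadjoint operator $T$, we write $n_\pm(s;T)$ for the number of eigenvalues of $\pm T$ larger than $s$. We write $N(T;E)$ for the number of eigenvalues below $E$ of a semibounded operator $T$.

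\subsection{Weyl laws and Haagerup $L_p$-spaces}
Our results are organized around the following local Weyl law.

\begin{conditionL}
There are $p>0$ and a state $\varphi$ of $\oA$ such that
\[
 \lim_{\lambda\to\infty}N(\lambda)^{-1}\Tr[aP_{t\lambda}]=t^p\varphi(a)\qquad\forall a\in\oA,\quad\forall t>0 .
\]
\end{conditionL}

In other words, $\omega_\lambda\to\varphi$ and $\lambda^{-p}N(\lambda)$ is slowly varying. Conditions~(H) and~(Z) imply Condition~(L), by the theorems of Karamata and Ikehara respectively. Let $\sM=\pi_\varphi(\oA)''$ be the von Neumann algebra of $\varphi$. When $\varphi$ is a KMS state, we denote by $L_r(\sM)$ the Haagerup spaces, by $\tr$ the canonical functional on $L_1(\sM)$, and by $\rho\in L_1(\sM)$ the density of $\varphi$ (see Section~\ref{sec:modular}).

\begin{theoremalph}[Weyl Laws]\label{thm:A}
Assume Condition~\textup{(L)}.
\begin{enumerate}
\item[(i)] $\varphi$ is a $\mathrm{KMS}_p$ state for $\sigma$.
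\item[(ii)] Let $q>0$, and let $W$ be a finite sum of products $a_0B^{-q_1}a_1\cdots B^{-q_k}a_k$ with $a_i\in\oA$, $q_i>0$ and $\sum q_i=q$. Let $w\in L_{p/q}(\sM)$ be obtained by substituting $\rho^{q_i/p}$ for $B^{-q_i}$. Then
\[
 \lim_{s\to0^+}\frac{n_+(s;|W|)}{N(s^{-1/q})}=\tr\big[|w|^{\frac pq}\big],\qquad
 \lim_{s\to0^+}\frac{n_\pm(s;W)}{N(s^{-1/q})}=\tr\big[w_\pm^{\frac pq}\big]\quad(\text{if }W=W^*).
\]
\item[(iii)] For $q>0$, $V=V^*\in\oA$ and $E\in\R$, we have
\begin{equation}\label{eq:SC}
 \lim_{h\to0^+}\frac{N(h^q|D|^q+V;E)}{N(1/h)}=\tr\Big[\big(\rho^{\frac q{2p}}(E-V)\rho^{\frac q{2p}}\big)_+^{\frac pq}\Big].
\end{equation}
\end{enumerate}
\end{theoremalph}

If $V$ is fixed by $\sigma$, then it commutes with $\rho$, and the right-hand side of~\eqref{eq:SC} is $\varphi[(E-V)_+^{p/q}]$, as in~\cite{Po1}. In general that formula is false. For example, if $p=4$ and $a$ is positive and invertible, then~\eqref{eq:SC} with $V=-a^{-2}$ gives
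\[
 \lim_{\lambda\to\infty}\frac{N(aD^2a;\lambda^2)}{N(\lambda)}=\varphi\big(a^{-4}\big)-\tfrac12\big\|[\rho^{\frac12},a^{-2}]\big\|_{2}^2 .
\]
So the constant in Ponge's Condition~(W), the Weyl law for the operators $aD^2a$, is corrected by the Wigner--Yanase skew information.

\subsection{Rigidity in type $\mathrm{III}_1$}
Our main result is that Condition~(L) can be deduced from the type of $\sM$.

\begin{theoremalph}[Rigidity Theorem]\label{thm:B}
Let $\varphi$ be a $\mathrm{KMS}_p$ state, $p>0$, such that $\sM$ is a factor of type $\mathrm{III}_1$. Assume that every cluster state extends to a normal state of $\sM$. Then Condition~\textup{(L)} holds for this $p$ and this $\varphi$.
\end{theoremalph}

The hypothesis on cluster states is a form of absolute continuity, and it involves no growth assumption. It holds, for instance, if there are $c,C>0$ such that
\[
 N(\lambda)\geq c\lambda^p\quad(\lambda\gg1),\qquad \limsup_{t\to0^+}t^{\frac p2}\Tr\big[a^*ae^{-tD^2}\big]\leq C\varphi(a^*a)\quad(a\in\sA).
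\]
In type $\mathrm{III}_1$, heat trace \emph{estimates} therefore improve by themselves to \emph{asymptotics}. This fails in type $\mathrm{III}_{1/2}$ (Remark~\ref{rmk:lattice}).

The slowly varying factor is removed by an algebraic condition. Let $\partial$ be the generator of the flow, so that $\sigma_z=e^{iz\partial}$.

\begin{theoremalph}[Exact Weyl Law]\label{thm:C}
Assume Condition~\textup{(L)}. Suppose there are finitely many $a_j,b_j\in\sA$ such that
\begin{equation}\label{eq:cycle}
 \sum_j\big(a_jb_j-b_j\sigma_{ip}(a_j)\big)=0,\qquad \kappa:=\sum_j\varphi\big(\partial(a_j)b_j\big)\neq0 .
\end{equation}
Then $N(\lambda)\sim c\lambda^p$ for some $c\in(0,\infty)$.
\end{theoremalph}

The first equation in~\eqref{eq:cycle} says that $\sum a_j\otimes b_j$ is a twisted Hochschild $1$-cycle. The constant $c$ is given by a convergent trace (see~\eqref{eq:constant}).

\subsection{Boundaries of negatively curved spaces}
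Let $\Gamma$ be a non-elementary torsion-free group acting isometrically, properly and cocompactly on a proper $\mathrm{CAT}(-1)$ space $X$. Assume that the translation lengths of its elements generate a dense subgroup of $\R$. This holds whenever $X/\Gamma$ is a closed Riemannian manifold of curvature $\leq-1$, since the geodesic flow is then mixing. The boundary $Z=\partial X$ carries the Bourdon metric $d$, of Hausdorff dimension $Q$, and the Patterson--Sullivan probability measure $\mu$. Each $g\in\Gamma$ has a conformal derivative $|g'|$, and we set $j_g=|(g^{-1})'|$. For $\alpha>0$ the full crossed product $C(Z)\rtimes\Gamma$ carries the flow and the state
\begin{equation}\label{eq:flow}
 \sigma_t(fU_g)=fj_g^{\,i\alpha t}U_g,\qquad \varphi(fU_g)=\delta_{g,e}\int_Zf\,d\mu .
\end{equation}
For this algebra no analytic hypothesis remains.

\begin{theoremalph}[Universal Weyl Law]\label{thm:D}
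Let $\sA$ be the algebraic crossed product $\Lip(Z)\rtimes\Gamma$, with the flow~\eqref{eq:flow}. Every twisted spectral triple $(\sA,\sH,D)_\sigma$ satisfies Condition~\textup{(L)} with $p=Q/\alpha$ and the state~\eqref{eq:flow}. Moreover, $N(\lambda)\sim c\lambda^{Q/\alpha}$ for some $c\in(0,\infty)$.
\end{theoremalph}

For $0<\alpha<1$, let $L$ be the Friedrichs extension in $L^2(Z,\mu)$ of the fractional Laplacian
\[
 Lf(\xi)=\int_Z\frac{f(\xi)-f(\eta)}{d(\xi,\eta)^{Q+\alpha}}\,d\mu(\eta),\qquad f\in\Lip(Z).
\]

\begin{corollaryalph}\label{cor:E}
There is $c>0$ such that $N(L;\lambda)\sim c\lambda^{Q/\alpha}$ and, for all real $V\in C(Z)$ and $E\in\R$,
\[
 \lim_{h\to0^+}h^{Q}N(h^\alpha L+V;E)=c\int_Z(E-V)_+^{Q/\alpha}\,d\mu .
\]
\end{corollaryalph}

In particular, the \emph{ordinary} spectral triple $(\Lip(Z),L^2(Z,\mu),L)$ satisfies Condition~(W). For operators of this kind the general theory gives two-sided heat kernel bounds~\cite{CK}, and hence only the order of magnitude of $N(L;\lambda)$. We do not obtain remainder estimates or a closed form for $c$.

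\subsection{Earlier work}
The twisted trace property of the Dixmier trace is due to Connes--Moscovici~\cite{CM}, and KMS states are constructed from heat traces in~\cite{GRU}. Those results concern averaged quantities rather than eigenvalue asymptotics. For the trivial flow, Theorem~\ref{thm:A} is a Szeg\H{o}-type theorem in the tradition of Widom~\cite{Wi}. Its link with local Weyl laws for spectral triples is due to Hekkelman--McDonald~\cite{HM}. Section~\ref{sec:fact} gives twisted counterparts of the Factorization Lemma and of the holomorphic continuation results of~\cite{Po2}, with a different proof.

Traces on crossed products by flows were studied by Kishimoto--Kumjian~\cite{KK}, and twisted cocycles of the form $\varphi(a\,\partial b)$ appear in~\cite{CPR}. Theorems~\ref{thm:B} and~\ref{thm:C} may be read as an operator-algebraic form of the non-lattice renewal theorem, which gives Weyl laws on finitely ramified fractals~\cite{KL} and orbit counting results~\cite{La}. They need no decomposition into cells and no symbolic coding. Theorem~\ref{thm:D} relies on the classification of horospherical measures by Bowen--Marcus~\cite{BM} and Roblin~\cite{Ro}.

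\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the definitions and states the facts we use from modular theory. Section~\ref{sec:fact} contains the commutator estimates. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}. Section~\ref{sec:D} treats boundaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted spectral triples}
Let $\oA$ be a unital $C^*$-algebra with a strongly continuous one-parameter group $\sigma$ of $*$-automorphisms. Let $\sA$ be a dense unital $*$-subalgebra of entire elements which is stable under all $\sigma_z$, $z\in\C$.

\begin{definition}\label{def:triple}
A \emph{twisted spectral triple} $(\sA,\sH,D)_\sigma$ consists of a unital representation of $\oA$, not necessarily faithful, on an infinite-dimensional Hilbert space $\sH$, and a selfadjoint operator $D$ with compact resolvent, such that for every $a\in\sA$:
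\begin{enumerate}
\item[(i)] $a$ preserves $\dom D$, and $[D,a]_\sigma:=Da-\sigma_{-i}(a)D$ is bounded;
\item[(ii)] $\|[D,\sigma_z(a)]_\sigma\|$ grows at most polynomially in each strip $|\Im z|\leq K$.
\end{enumerate}
\end{definition}

This is the notion of~\cite{CM} for a twist coming from a flow, together with the growth condition~(ii), which is empty when $\sigma$ is trivial.

We fix an orthonormal eigenbasis $(e_j)$ of $D$. We set $H=\log B$ and write $He_j=E_je_j$. On the logarithmic scale we use the notation
\[
 \nu(r)=N(e^r),\qquad P^r=P_{e^r},\qquad \omega^r=\omega_{e^r}.
\]
For $f\in\sS(\R)$ we set $\sigma_f(a)=\int f(t)\sigma_t(a)\,dt$ and $\check f(u)=\int f(t)e^{itu}dt$.

\subsection{Counting functions}
Let $x,y$ be selfadjoint $\tau$-measurable operators in a semifinite von Neumann algebra with trace $\tau$. Set $n_+(s;x)=\tau[\car_{(s,\infty)}(x)]$, and let $\rk$ denote the trace of the right support. As for compact operators, we have (see~\cite{FK})
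\begin{equation}\label{eq:minmax}
 n_+(s+\|x-y\|;x)\leq n_+(s;y),\qquad n_+(s;x)\leq n_+(s;y)+\rk(x-y).
\end{equation}
The rank is subadditive, and the rank of a product is at most that of any factor.

\subsection{Modular theory}\label{sec:modular}
A state $\varphi$ is $\mathrm{KMS}_p$ if $\varphi(ab)=\varphi(b\sigma_{ip}(a))$ for all $a,b\in\sA$. It then extends to a faithful normal state of $\sM$, whose modular group satisfies $\sigma^\varphi_t\circ\pi_\varphi=\pi_\varphi\circ\sigma_{-pt}$ (see~\cite[\S5.3]{BR}). We usually omit $\pi_\varphi$ from the notation.

The \emph{core} $\tM=\sM\rtimes_{\sigma^\varphi}\R$ is generated by $\sM$ and the unitaries $\rho^{it}$ implementing $\sigma^\varphi$. We use the following facts (see~\cite{Ha,Te} for (M1) and (M2), and~\cite{Co73} and~\cite[Ch.~XII]{Ta} for (M3)).
\begin{enumerate}
\item[(M1)] $\tM$ has a faithful normal semifinite trace $\tau$ such that
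\[
 \tau[af(\rho)]=\varphi(a)\int_0^\infty f(s)s^{-2}ds,\qquad a\in\sM,\quad f\in C_c(0,\infty).
\]
\item[(M2)] $L_r(\sM)$, $r>0$, is the space of $\tau$-measurable operators which the dual action multiplies by $e^{-s/r}$. It is an $\sM$-bimodule containing $\rho^{1/r}$, and $L_rL_{r'}\subseteq L_{rr'/(r+r')}$. We have $\tr[\rho a]=\varphi(a)$, and $n_+(s;x)=s^{-r}\tr[x_+^r]$ for $x=x^*\in L_r(\sM)$.
\item[(M3)] If $\sM$ is a factor of type $\mathrm{III}_1$, then $\tM$ is a factor. Moreover, for every non-zero $\sigma^\varphi$-invariant projection $e$, the Arveson spectrum of $\sigma^\varphi$ on $e\sM e$ is $\R$.
\end{enumerate}

\section{Twisted Factorization Lemma}\label{sec:fact}
Here we show that $B^{it}$ implements $\sigma$ up to an error of order $-1$.

\begin{proposition}\label{prop:fact}
Let $a\in\sA$ and $K>0$. There are $C,k>0$ with the following property. If $b=\sigma_w(a)$ with $|\Im w|\leq K$, and $0\leq\Re z\leq\frac14$, then
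\[
 B^{-z}b-\sigma_{iz}(b)B^{-z}=B^{-\frac12}XB^{-\frac12-z},\qquad\text{where }\ \|X\|\leq C(1+|w|+|z|)^k .
\]
\end{proposition}

\begin{proof}
Identities involving unbounded operators are to be read on matrix coefficients in the basis $(e_j)$. Write $D+\Pi_0=FB$, where $F=F^*=F^{-1}$ commutes with $B$. Set $a'=\sigma_{iz}(b)$ and
\[
 G(\zeta)=B^{i\zeta}\sigma_{-\zeta}(a')B^{-i\zeta},\qquad c(\zeta)=FB\sigma_\zeta(a')-\sigma_{\zeta-i}(a')FB .
\]
Each coefficient of $G$ is entire, and bounded in horizontal strips. By Definition~\ref{def:triple}, $c(\zeta)$ is a bounded operator whose norm on the line $\Im\zeta=\frac12$ is polynomially bounded in $(\zeta,w,z)$. For $x\in\R$, multiply $c(\frac i2-x)$ by $B^{ix-1/2}$ on the left and by $B^{-ix-1/2}F$ on the right. This gives
\[
 FG(x-\tfrac i2)F-G(x+\tfrac i2)=B^{-\frac12}J(x)B^{-\frac12},\qquad J(x):=B^{ix}c(\tfrac i2-x)FB^{-ix}.
\]
Put $T^\pm=\frac12(T\pm FTF)$. The last identity splits into
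\[
 G^+(x-\tfrac i2)-G^+(x+\tfrac i2)=B^{-\frac12}J^+(x)B^{-\frac12},\qquad
 G^-(x-\tfrac i2)+G^-(x+\tfrac i2)=-B^{-\frac12}J^-(x)B^{-\frac12}.
\]
Let $|\Im t|\leq\frac14$. Apply the residue theorem in the strip $|\Im\zeta|\leq\frac12$ to $G^+$ with the kernel $\pi\coth\pi(\zeta-t)-\pi\coth\pi\zeta$, and to $G^-$ with the kernel $\pi/\sinh\pi(\zeta-t)$. We obtain $G(t)-G(0)=B^{-1/2}XB^{-1/2}$, where $X$ is the weak integral
\[
 X=\frac1{2i}\int_\R\big(\tanh\pi(x-t)-\tanh\pi x\big)J^+(x)\,dx-\frac12\int_\R\Big(\frac1{\cosh\pi(x-t)}-\frac1{\cosh\pi x}\Big)J^-(x)\,dx .
\]
Both kernels are uniformly bounded and decay exponentially in the distance from $x$ to the segment $[0,\Re t]$. Hence $\|X\|$ is polynomially bounded in $(t,w,z)$. Finally take $t=iz$. Then $G(t)-G(0)=B^{-z}bB^z-\sigma_{iz}(b)$, and it remains to multiply by $B^{-z}$ on the right.
\end{proof}

\begin{corollary}\label{cor:compact}
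For $a\in\oA$, the operator $B^{it}aB^{-it}-\sigma_t(a)$ is compact and depends norm-continuously on $t\in\R$.
\end{corollary}

\begin{proof}
For $a\in\sA$ it equals $B^{-1/2}X_tB^{-1/2}$, where $X_t$ is locally bounded and has continuous matrix coefficients. As $B^{-1/2}$ is compact, the claim follows in this case. It extends to $\oA$ by density.
\end{proof}

\begin{corollary}\label{cor:zeta}
Let $p>0$, and assume that $B^{-q}$ is trace-class for all $q>p$. For $a\in\sA$, set $R_a(s)=B^{-s}a-\sigma_{is}(a)B^{-s}$. Then $R_a(s)$ is trace-class for $\Re s>\max(0,p-1)$. For any bounded $b$, the function $\Tr[bR_a(s)]$ is holomorphic in this half-plane, with polynomial growth in closed vertical strips.
\end{corollary}

\begin{proof}
Fix such a strip, and an integer $n$ such that $z=s/n$ satisfies $\Re z\leq\frac14$ on it. With $a_k=\sigma_{ikz}(a)$, we have the telescoping sum
\[
 R_a(s)=\sum_{k=0}^{n-1}B^{-(n-k-1)z}\big(B^{-z}a_k-\sigma_{iz}(a_k)B^{-z}\big)B^{-kz}.
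\]
By Proposition~\ref{prop:fact} each term has the form $B^{-z_1}XB^{-z_2}$, where $\Re z_i>0$, $z_1+z_2=s+1$, and $\|X\|$ is polynomially bounded. By H\"older's inequality its trace norm is at most $\|X\|\Tr[B^{-\Re s-1}]$. The partial sums of $\sum_j\langle e_j|bR_a(s)e_j\rangle$ are thus holomorphic and locally uniformly bounded, so their limit is holomorphic.
\end{proof}

\section{Weyl Laws and Haagerup $L_p$-Spaces}\label{sec:A}

\subsection{Rescaled traces}
We first make the covariance exact. Consider the $C^*$-algebra and the flow
\[
 \sE=\{(a,T)\in\oA\oplus\sL(\sH);\ T-a\in\sK\},\qquad \ts_t(a,T)=(\sigma_t(a),B^{it}TB^{-it}),
\]
where $\sK$ is the ideal of compact operators. By Corollary~\ref{cor:compact} the flow is well defined and strongly continuous. We embed $\oA$ in $\sE$ diagonally. We let $\sE$ act on $\sH$ through the second component, and we pull back $\varphi$ and $\pi_\varphi$ through the first one. The states $\omega_\lambda$ of $\sE$ are $\ts$-invariant and tend to $0$ on $\sK$. It follows that cluster states are $\sigma$-invariant, and that Condition~(L) for $\oA$ implies Condition~(L) for $\sE$.

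Let $\sC=\sE\rtimes_{\ts}\R$, with canonical unitaries $u_t=e^{it\HH}$. For $r\in\R$, the covariant pair $(a,e^{it(H-r)})$ defines a representation $\pi_r$ of $\sC$ on $\sH$. For a bounded open interval $J$, let $\sC_J$ be the closed linear span of the elements
\[
 f(\HH)ag(\HH),\qquad a\in\sE,\quad f,g\in C_c(J).
\]
This is the hereditary $C^*$-subalgebra generated by the $f(\HH)$, $f\in C_c(J)$. The union of the $\sC_J$ is dense in $\sC$. The operators in $\pi_r(\sC_J)$ are supported on the range of $\car_J(H-r)$. Therefore $T_r:=\nu(r)^{-1}\Tr\circ\,\pi_r$ is a positive trace on $\sC_J$, and
\begin{equation}\label{eq:Tr}
 T_r\big[f(\HH)ag(\HH)\big]=\nu(r)^{-1}\Tr\big[a\,(fg)(H-r)\big].
\end{equation}
On each $\sC_J$ these traces are uniformly bounded for large $r$, provided we have the \emph{doubling property}
\begin{equation}\label{eq:doubling}
 \limsup_{r\to\infty}\ \nu(r+1)/\nu(r)<\infty .
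\end{equation}

If $\varphi$ is a $\mathrm{KMS}_p$ state, the covariant pair $(\pi_\varphi,\rho^{-it/p})$ defines a homomorphism $\pi_\infty:\sC\to\tM$ with weakly dense range. By (M1),
\begin{equation}\label{eq:tau}
 \tau\circ\pi_\infty\big[f(\HH)ag(\HH)\big]=\varphi(a)\int_\R f(x)g(x)\,pe^{px}dx .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:A}}
Condition~(L) implies~\eqref{eq:doubling} and
\begin{equation}\label{eq:local}
 \lim_{r\to\infty}\nu(r)^{-1}\Tr[af(H-r)]=\varphi(a)\int_\R f(x)\,pe^{px}dx,\qquad a\in\sE,\quad f\in C_c(\R).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(i)}]
Let $a\in\sA$. As $\varphi$ is $\sigma$-invariant, there is a finite positive measure $m_a$ on $\R$ such that $\varphi(a^*\sigma_t(a))=\int e^{itu}dm_a(u)$. Consider the measures
\[
 M_{a,r}=\nu(r)^{-1}\sum_{j,k}|\langle e_j|ae_k\rangle|^2\,\delta_{(E_j-E_k,\;E_k-r)}
\]
on $\R^2$, with coordinates $(u,x)$. For $f\in C_c(\R)$, the integral of $e^{itu}f(x)$ against $M_{a,r}$ is $\nu(r)^{-1}\Tr[a^*\ts_t(a)f(H-r)]$. By~\eqref{eq:local} and L\'evy's continuity theorem, $M_{a,r}$ converges vaguely to $m_a\otimes pe^{px}dx$.

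Now $M_{a^*,r}$ is the image of $M_{a,r}$ under $(u,x)\mapsto(-u,x+u)$. Passing to the limit gives $dm_{a^*}(-u)=e^{-pu}dm_a(u)$. Taking total masses, we get $\varphi(aa^*)=\varphi(a^*\sigma_{ip}(a))$. The KMS condition follows by polarization.
\end{proof}

\begin{lemma}\label{lem:counting}
Assume Condition~\textup{(L)}. For $x=x^*\in\sC$ and $0<s'<s$, we have
\[
 n_+(s;\pi_\infty x)\leq\liminf_{r\to\infty}\frac{n_+(s;\pi_rx)}{\nu(r)}\leq\limsup_{r\to\infty}\frac{n_+(s;\pi_rx)}{\nu(r)}\leq n_+(s';\pi_\infty x).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:Tr}, \eqref{eq:tau}, \eqref{eq:local} and uniform boundedness, $T_r\to\tau\circ\pi_\infty$ pointwise on each $\sC_J$. If $x\in\sC_J$, then $f(x)\in\sC_J$ for all $f\in C_c(0,\infty)$, and the inequalities follow by comparing $\car_{(s,\infty)}$ with such functions. A general $x$ is a norm limit of selfadjoint elements of $\bigcup_J\sC_J$. We conclude by the first inequality in~\eqref{eq:minmax} and the right continuity of $n_+(\cdot\,;\pi_\infty x)$.
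\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(ii)--(iii)}]
Suppose first that the sum defining $W$ is formally selfadjoint. For $R>0$, choose a continuous function $k_R:\R\to[0,1]$ which vanishes on $(-\infty,-R-1]$ and equals $1$ on $[-R,\infty)$. Substituting $k_R(\HH)e^{-q_i\HH}\in\sC$ for each $B^{-q_i}$ gives an element $x_R=x_R^*\in\sC$. The difference $e^{qr}W-\pi_r(x_R)$ is a sum of a fixed number of products, each containing a factor $1-k_R(H-r)$. The same holds in $\tM$. Hence
\[
 \rk\big(e^{qr}W-\pi_r x_R\big)\leq C\nu(r-R),\qquad \rk\big(w-\pi_\infty x_R\big)\leq Ce^{-pR},
\]
with $C$ independent of $r$ and $R$. Moreover, $\nu(r-R)/\nu(r)\to e^{-pR}$. By Lemma~\ref{lem:counting} and~\eqref{eq:minmax}, all limit points of $\nu(r)^{-1}n_+(1;e^{qr}W)$ lie in the interval
\[
 \big[\,n_+(1;w)-2Ce^{-pR},\ \ n_+(s';w)+2Ce^{-pR}\,\big],\qquad 0<s'<1 .
\]
By (M2), $n_+(s';w)=(s')^{-p/q}\tr[w_+^{p/q}]$. Letting $s'\to1$ and $R\to\infty$, and putting $s=e^{-qr}$, we get the formula for $n_+(s;W)$. Replacing $W$ by $-W$ gives the one for $n_-(s;W)$.

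For general $W$, apply this to $W^*W$ to get the formula for $|W|$. If $W=W^*$ as an operator, the latter formula for $W-W^*$ shows that $w=w^*$. We may then replace $W$ by the formally selfadjoint sum $\frac12(W+W^*)$. This proves~(ii).

Replacing $|D|$ by $B$ changes $N(h^q|D|^q+V;E)$ by at most $\dim\ker D$. By the Birman--Schwinger principle,
\[
 N(h^qB^q+V;E)=n_+\big(h^q;B^{-\frac q2}(E-V)B^{-\frac q2}\big).
\]
Thus (iii) follows from~(ii).
\end{proof}

\section{Rigidity Theorem}\label{sec:B}
We no longer assume Condition~(L). If~\eqref{eq:doubling} holds, then for every ultrafilter $\sU$ on $\R$ converging to $+\infty$, the limit $T=\lim_\sU T_r$ is a bounded positive trace on each $\sC_J$. We call $T$ a \emph{limit trace}.

\subsection{A criterion for Condition (L)}
The two lemmas of this subsection hold for every twisted spectral triple.

\begin{lemma}\label{lem:doubling}
If~\eqref{eq:doubling} fails, then there is a cluster state $\omega$ such that $\omega(\sigma_f(a)^*\sigma_f(a))=0$ for all $a\in\oA$ and all $f\in\sS(\R)$ with $\supp\check f\subseteq(-\infty,-1]$.
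\end{lemma}

\begin{proof}
Let $\omega$ be a cluster point of $(\omega^r)$ along a sequence for which $\nu(r-1)/\nu(r)\to0$. The operator $b=\ts_f(a)$ has matrix coefficients $\check f(E_j-E_k)\langle e_j|ae_k\rangle$, so $bP^r=P^{r-1}bP^r$. Hence $\omega^r(b^*b)\leq\|b\|^2\nu(r-1)/\nu(r)$. As $b-\sigma_f(a)$ is compact, the claim follows.
\end{proof}

\begin{lemma}\label{lem:criterion}
Assume that~\eqref{eq:doubling} holds and that no cluster state is a trace. Suppose there are $p>0$ and a state $\varphi$ such that each limit trace $T$ satisfies, for some $c=c(T)\geq0$,
\begin{equation}\label{eq:prop}
 T\big[f(\HH)ag(\HH)\big]=c\,\varphi(a)\int_\R f(x)g(x)\,pe^{px}dx,\qquad a\in\oA,\quad f,g\in C_c(\R).
\end{equation}
Then Condition~\textup{(L)} holds.
\end{lemma}

\begin{proof}
Let $T=\lim_\sU T_r$. The measure $pe^{px}dx$ has no atoms, so~\eqref{eq:Tr} and~\eqref{eq:prop} give
\begin{equation}\label{eq:windows}
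 \lim_\sU\ \nu(r)^{-1}\Tr\big[a(P^{r+t}-P^{r+t'})\big]=c\,\varphi(a)\big(e^{pt}-e^{pt'}\big),\qquad t,t'\in\R .
\end{equation}

We claim that $c>0$. Suppose that $c=0$. Let $a=\ts_f(a_0)$, where $a_0\in\sE$ and $\check f$ is supported in some interval $(-R,R)$. Such elements are dense in $\sE$. We have
\[
 \rk[P^r,a]\leq2\big(\nu(r+R)-\nu(r-R)\big),
\]
which is $o(\nu(r))$ along $\sU$ by~\eqref{eq:windows}. For $b\in\sE$ it follows that $\omega^r(ab-ba)=\nu(r)^{-1}\Tr(b[P^r,a])$ tends to $0$ along $\sU$. So $\lim_\sU\omega^r$ is a trace, contrary to our assumption.

This holds for every $\sU$. If $\nu(r+1)/\nu(r)$ tended to $1$ along some ultrafilter, then~\eqref{eq:windows} would give $c=0$. Hence $\liminf\nu(r+1)/\nu(r)>1$, and so
\[
 \lim_{R\to\infty}\ \limsup_{r\to\infty}\ \nu(r-R)/\nu(r)=0 .
\]
We may therefore let $t'\to-\infty$ in~\eqref{eq:windows}, which gives $\lim_\sU\nu(r)^{-1}\Tr[aP^{r+t}]=c\,\varphi(a)e^{pt}$. Taking $a=1$ and $t=0$ shows that $c=1$. The limit does not depend on $\sU$, so Condition~(L) holds.
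\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
We now assume the hypotheses of Theorem~\ref{thm:B}. Call a positive functional on $\sE$ \emph{normal} if it is the composite of $\pi_\varphi$ with a normal positive functional on $\sM$. The normal functionals form a norm-closed hereditary cone. This cone is stable under $\ts_t$ and under the maps $\psi\mapsto\psi(a^*\cdot a)$.

\begin{lemma}\label{lem:B1}
The doubling property~\eqref{eq:doubling} holds.
\end{lemma}

\begin{proof}
Otherwise let $\omega$ be as in Lemma~\ref{lem:doubling}. It is normal and invariant, so its support $e\in\sM$ is a non-zero invariant projection. Extend $\sigma$ to $\sM$. Whenever $\supp\check f\subseteq(-\infty,-1]$, we have $\sigma_f(a)e=0$ for $a\in\oA$. By weak continuity this holds for all $a\in\sM$. Hence the Arveson spectrum of $\sigma$ on $e\sM e$ misses $(-\infty,-1)$, which contradicts (M3).
\end{proof}

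The next lemma is the main step. A limit trace need not be visibly normal on the core, but it becomes so after averaging over the dual action.

\begin{lemma}\label{lem:B2}
Every limit trace $T$ is a multiple of $\tau\circ\pi_\infty$.
\end{lemma}

\begin{proof}
Let $T=\lim_\sU T_r$, and let $k\in C_c(\R)$ be real. The formula $\Phi(x)=T[k(\HH)xk(\HH)]$ defines a positive functional on $\sC$, and also its canonical extension to the multiplier algebra. Choose $R$ with $\supp k\subseteq(-\infty,R]$. For $a\geq0$ in $\sE$, Lemma~\ref{lem:B1} gives
\[
 \Phi(a)=\lim_\sU\ \nu(r)^{-1}\Tr[ak^2(H-r)]\leq C\lim_\sU\omega^{r+R}(a).
\]
The right-hand side is a multiple of a cluster state, so $\Phi|_\sE$ is normal.

Let $(\pi,\sH_\Phi,\Omega)$ be the GNS representation of $\Phi$. The vectors $\pi(u_ta)\Omega$ are total, and the functionals $b\mapsto\Phi(a^*\ts_{-t}(b)a)$ which they define on $\sE$ are normal. Hence $\pi|_\sE$ is the composite of $\pi_\varphi$ with a normal representation of $\sM$.

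Let $\hat\sigma_s$ be the dual action on $\sC$, given by $\hat\sigma_s(u_t)=e^{ist}u_t$. The representation $\int^\oplus\pi\circ\hat\sigma_s\,ds$ on $\sH_\Phi\otimes L^2(\R)$ is given by
\[
 a\longmapsto\pi(a)\otimes1,\qquad u_t\longmapsto\pi(u_t)\otimes e^{ist}.
\]
By the Fourier transform and Fell's absorption principle, it is equivalent to the regular representation induced by $\pi|_\sE$. It is therefore the composite of $\pi_\infty$ with a normal representation of $\tM$. Let $\chi\in C_c(-1,1)$ be non-negative, with integral $1$. The vector $\Omega\otimes\chi^{1/2}$ then gives a normal positive functional $\Psi$ on $\tM$ such that
\[
 \Psi(\pi_\infty x)=\int\chi(s)\,\Phi(\hat\sigma_sx)\,ds,\qquad x\in\sC .
\]

Fix $J$, and choose $k$ equal to $1$ on $J+[-1,1]$. As $\hat\sigma_s(\sC_J)=\sC_{J-s}$, we get
\begin{equation}\label{eq:smoothed}
 \Psi(\pi_\infty x)=\int\chi(s)\,T(\hat\sigma_sx)\,ds,\qquad x\in\sC_J .
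\end{equation}
So $\Psi$ is tracial on $\pi_\infty(\sC_J)$. This algebra is weakly dense in $e_J\tM e_J$, where $e_J=\car_J(-p^{-1}\log\rho)$. By (M1) and (M3), $e_J\tM e_J$ is a finite factor. Being normal and tracial on it, $\Psi$ is a multiple of $\tau$ there.

Now let $\chi$ tend to the Dirac mass at $0$. The right-hand side of~\eqref{eq:smoothed} tends to $T(x)$, since $\hat\sigma$ is strongly continuous. Thus $T$ is a multiple of $\tau\circ\pi_\infty$ on $\sC_J$. The constant does not depend on $J$, because the algebras $\sC_J$ increase with $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A factor of type III has no normal tracial state, so no cluster state is a trace. By Lemmas~\ref{lem:B1} and~\ref{lem:B2} and formula~\eqref{eq:tau}, the other hypotheses of Lemma~\ref{lem:criterion} hold as well.
\end{proof}

\begin{remark}\label{rmk:lattice}
The assumption on the type cannot be dropped. Let $\sH$ be the $\ell^2$-space of finite words $w$ in two letters, and let $De_w=2^{|w|}e_w$. Let $\sA$ be generated by the two creation operators $S_j$, with $\sigma_t(S_j)=2^{it}S_j$. The twisted commutators vanish. The states $\omega_\lambda$ converge to the $\mathrm{KMS}_1$ state of the Cuntz algebra $\mathcal O_2$, whose factor has type $\mathrm{III}_{1/2}$. But $N(\lambda)$ is constant between consecutive powers of $2$, so Condition~(L) fails.
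\end{remark}

\section{Exact Weyl Law}\label{sec:C}
The cycle provides a linear combination of zeta functions which is holomorphic across the line $\Re s=p$. Condition~(L) lets us compare it with $N(\lambda)$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Condition~(L), $\log\nu(r)\sim pr$. Hence $B^{-q}$ is trace-class for all $q>p$. Set
\[
 x(s)=\sum_j\big(a_jb_j-b_j\sigma_{is}(a_j)\big),\qquad \mathcal Z(s)=\sum_j\Tr\big[b_jR_{a_j}(s)\big].
\]
By Corollary~\ref{cor:zeta}, $\mathcal Z$ is holomorphic for $\Re s>\max(0,p-1)$, with polynomial growth in strips. For $\Re s>p$, cyclicity of the trace gives $\mathcal Z(s)=\Tr[x(s)B^{-s}]$.

By~\eqref{eq:cycle}, $x(s)=(s-p)y(s)$, where $y$ is an entire $\oA$-valued function, bounded in vertical strips. We have $y(p)=\sum b_j\sigma_{ip}(\partial a_j)$, so the KMS condition gives $\varphi(y(p))=\kappa$.

We compute in two ways the integral
\[
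 I(r)=\frac1{2\pi i}\int_{\Re s=p+1}e^{(s-p)^2+(s-p)r}\,\frac{\mathcal Z(s)}{s-p}\,ds .
\]
First, moving the contour to $\Re s=p-\epsilon$, with $0<\epsilon<\min(1,p)$, gives
\begin{equation}\label{eq:I1}
 I(r)=\mathcal Z(p)+O(e^{-\epsilon r}).
\end{equation}
Second, $\mathcal Z(s)/(s-p)=\sum_ke^{-sE_k}\langle e_k|y(s)e_k\rangle$. Integrating term by term gives
\[
 I(r)=e^{-pr}\sum_k\big\langle e_k\big|\Theta(E_k-r)e_k\big\rangle,\qquad
 \Theta(u):=\frac{e^{-pu}}{2\pi i}\int_{\Re s=p+1}e^{(s-p)^2-(s-p)u}\,y(s)\,ds .
\]
The contour in $\Theta$ can be moved to any vertical line. Thus $\Theta$ is a continuous $\oA$-valued function which decays faster than any exponential as $u\to\pm\infty$. By Fourier inversion, $\int\Theta(u)e^{pu}du=y(p)$.

On a compact interval, $\Theta$ is a uniform limit of finite sums $\sum_l f_l(u)c_l$ with $c_l\in\oA$ and $f_l\in C_c(\R)$, to which~\eqref{eq:local} applies. The tails are controlled by the bound $\nu(r+t)\leq Ce^{(p+1)t}\nu(r)$, valid for $t\geq0$ and large $r$. Therefore
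\begin{equation}\label{eq:I2}
 \lim_{r\to\infty}\frac{e^{pr}I(r)}{\nu(r)}=\int_\R\varphi(\Theta(u))\,pe^{pu}du=p\kappa .
\end{equation}
Since $\kappa\neq0$, \eqref{eq:I1} and~\eqref{eq:I2} show that $e^{-pr}\nu(r)$ converges to
\begin{equation}\label{eq:constant}
 c=\frac{\mathcal Z(p)}{p\kappa}=\frac1{p\kappa}\sum_j\Tr\Big[b_j\big(B^{-p}a_j-\sigma_{ip}(a_j)B^{-p}\big)\Big].
\end{equation}
If $c$ were $0$, the same two formulas would give $\nu(r)=O(e^{(p-\epsilon)r})$, contradicting $\log\nu(r)\sim pr$. Hence $c>0$.
\end{proof}

\begin{remark}
The cycle is needed even in type $\mathrm{III}_1$. On $\ell^2(\N^2)$, let $De_{m,n}=mn\,e_{m,n}$, and let $\sA$ be generated by the isometries $S_k:e_{m,n}\mapsto e_{km,n}$, with $\sigma_t(S_k)=k^{it}S_k$. Condition~(L) holds with $p=1$, and the factor has type $\mathrm{III}_1$ (see~\cite{BC}). However, $N(\lambda)\sim\lambda\log\lambda$.
\end{remark}

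\section{Boundaries of Negatively Curved Spaces}\label{sec:D}

\subsection{Geometric background}
We keep the setting of Theorem~\ref{thm:D}, with the convention $U_gfU_g^{-1}=f\circ g^{-1}$. Facts (G1)--(G3) below are standard (see~\cite{Bo,Coo} and~\cite[Ch.~1]{Ro}).
\begin{enumerate}
\item[(G1)] Each $|g'|$ is a positive Lipschitz function satisfying the chain rule, and
\[
 d(g\xi,g\eta)^2=|g'|(\xi)\,|g'|(\eta)\,d(\xi,\eta)^2,\qquad d\mu(g\xi)=|g'|(\xi)^Q\,d\mu(\xi).
\]
A ball of radius $\varepsilon\leq1$ has measure comparable to $\varepsilon^Q$.
\item[(G2)] Each $g\neq e$ has exactly two fixed points in $Z$. For every $\xi$ we have $\sup_g|g'|(\xi)=\infty$. There is no $\Gamma$-invariant probability measure on $Z$.
\item[(G3)] The action $g(\xi,\eta,t)=(g\xi,g\eta,t+\log|g'|(\xi))$ on the space of geodesics $\mathcal G=\{(\xi,\eta,t);\ \xi\neq\eta\}$ is proper and cocompact. It preserves the measure $dm=d(\xi,\eta)^{-2Q}d\mu(\xi)d\mu(\eta)dt$.
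\end{enumerate}
The assumption on translation lengths enters through the following theorem of Roblin~\cite[Ch.~6]{Ro}, due for manifolds to Bowen--Marcus~\cite{BM}.
\begin{enumerate}
\item[(G4)] Let $\Gamma$ act on the space of horospheres $Z\times\R$ by $g(\xi,t)=(g\xi,t+\log|g'|(\xi))$. Every invariant Radon measure is a multiple of $d\mu(\xi)\,e^{-Qt}dt$.
\end{enumerate}
In particular this measure is ergodic, which means that $L^\infty(Z,\mu)\rtimes\Gamma$ is a factor of type $\mathrm{III}_1$. Uniqueness allows us to apply Lemma~\ref{lem:criterion} directly, without assuming absolute continuity.

\subsection{Proof of Theorem~\ref{thm:D}}
Set $p=Q/\alpha$.

\begin{lemma}\label{lem:D1}
Every twisted spectral triple over $\Lip(Z)\rtimes\Gamma$ satisfies Condition~\textup{(L)} for this $p$ and the state~\eqref{eq:flow}.
\end{lemma}

\begin{proof}
We first prove~\eqref{eq:doubling}. Suppose it fails, and let $\omega$ be as in Lemma~\ref{lem:doubling}. Let $f\in C(Z)$ be supported in $\{|g'|>e^{2/\alpha}\}$, and set $b=U_gf$. Then $\sigma_t(b)=U_g|g'|^{-i\alpha t}f$. Hence $b=\sigma_k(b)$ for a suitable $k\in\sS(\R)$ with $\supp\check k\subseteq(-\infty,-1]$, and so $\omega(|f|^2)=\omega(b^*b)=0$. By (G2) the open sets $\{|g'|>e^{2/\alpha}\}$ cover $Z$. A partition of unity then gives $\omega(1)=0$, which is absurd.

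By (G2) again, $\oA$ has no tracial state. It remains to verify~\eqref{eq:prop}.

Let $T$ be a limit trace. If $K$ is compact, then $\|K\car_J(H-r)\|\to0$, so $T[f(\HH)Kg(\HH)]=0$. Thus $T$ descends to the corresponding hereditary subalgebras of $\oA\rtimes_\sigma\R$. In that algebra $\HH$ commutes with $C(Z)$, and together they generate a copy of $C_0(Z\times\R)$, with coordinate $t=-\HH/\alpha$. By~\eqref{eq:flow} we have $U_g\HH U_g^{-1}=\HH-\alpha\log j_g$. This means that
\[
 U_gFU_g^{-1}=F\circ g^{-1},\qquad F\in C_c(Z\times\R),
\]
for the action in (G4). As $T$ is a trace, its restriction to $C_c(Z\times\R)$ is an invariant Radon measure $m_T$. By (G4), in the coordinate $x=-\alpha t$, we have $dm_T=c\,d\mu(\xi)\,pe^{px}dx$ with $c\geq0$.

Let $g\neq e$. Suppose that $F_1,F_2\in C_c(Z\times\R)$ are supported over an open set $O\subseteq Z$ with $O\cap gO=\emptyset$. Then
\[
 T[F_1F_2U_g]=T[F_2U_gF_1]=T[F_2\,(F_1\circ g^{-1})U_g]=0 .
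\]
By a partition of unity, $T[FU_g]=0$ whenever $F$ vanishes near the two lines lying over the fixed points of $g$. These lines are $m_T$-null. Moreover, the Cauchy--Schwarz inequality gives $|T[FU_g]|\leq\int|F|\,dm_T$. Hence $T[FU_g]=0$ for all $F\in C_c(Z\times\R)$.

This proves~\eqref{eq:prop} for $a=fU_g$, $g\in\Gamma$, and hence for all $a\in\oA$. We conclude by Lemma~\ref{lem:criterion}.
\end{proof}

The cycle required by Theorem~\ref{thm:C} is obtained from the invariance of $m$ under the geodesic flow.

\begin{lemma}\label{lem:D2}
There are elements of $\Lip(Z)\rtimes\Gamma$ satisfying~\eqref{eq:cycle}.
\end{lemma}

\begin{proof}
By (G3) there is a compactly supported Lipschitz function $\chi\geq0$ on $\mathcal G$ such that $\sum_g\chi(g^{-1}v)=1$ for all $v$. The map $\phi(\xi,\eta,t)=(\xi,\eta,t+1)$ preserves $m$ and commutes with $\Gamma$. Writing $v=(\xi,\eta,t)$, define
\[
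 \beta_g(\xi)=\iint\chi(v)\,\chi(g^{-1}\phi v)\,d(\xi,\eta)^{-2Q}\,d\mu(\eta)\,dt .
\]
These functions are Lipschitz, and all but finitely many of them vanish. For any continuous function $F$ on $\mathcal G$, the change of variable $v\mapsto g^{-1}\phi v$ gives
\begin{equation}\label{eq:transport}
 \sum_g\int F(g^{-1}\phi v)\chi(v)\chi(g^{-1}\phi v)\,dm=\int F\chi\,dm=\sum_g\int F(v)\chi(v)\chi(g^{-1}\phi v)\,dm .
\end{equation}

Set $a_g=\beta_gU_g$ and $b_g=U_g^{-1}$. Then $a_gb_g=\beta_g$ and $b_g\sigma_{ip}(a_g)=(\beta_g\circ g)|g'|^Q$. Taking $F(v)=f(\xi)$ in~\eqref{eq:transport}, we get
\[
 \sum_g\int f\,(\beta_g\circ g)\,|g'|^Q\,d\mu=\sum_g\int(f\circ g^{-1})\,\beta_g\,d\mu=\sum_g\int f\beta_g\,d\mu\qquad\forall f\in C(Z).
\]
As $\mu$ has full support, this is the first equation in~\eqref{eq:cycle}.

Next take $F(v)=t$. Then $F(g^{-1}\phi v)-F(v)=1+\log j_g(\xi)$, so $\sum_g\int(1+\log j_g)\beta_g\,d\mu=0$. Since $\partial a_g=\alpha(\log j_g)a_g$, we obtain
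\[
 \kappa=\alpha\sum_g\int\beta_g\log j_g\,d\mu=-\alpha\int\chi\,dm\neq0 .\qedhere
\]
\end{proof}

Theorem~\ref{thm:D} follows from Lemmas~\ref{lem:D1} and~\ref{lem:D2} and Theorem~\ref{thm:C}.

\subsection{Proof of Corollary~\ref{cor:E}}
Let $0<\alpha<1$, and set $k(\xi,\eta)=d(\xi,\eta)^{-Q-\alpha}$. We represent $C(Z)\rtimes\Gamma$ on $L^2(Z,\mu)$ by multiplication operators and by $U_gf=j_g^{Q/2}f\circ g^{-1}$. We shall check that $D=L$ satisfies Definition~\ref{def:triple}. By (G1),
\begin{equation}\label{eq:Schur}
 \sup_\xi\int d(\xi,\eta)k(\xi,\eta)\,d\mu(\eta)<\infty .
\end{equation}
So $L$ maps $\Lip(Z)$ into $L^\infty(Z)$, and its quadratic form is $\mathcal E(f)=\frac12\iint|f(\xi)-f(\eta)|^2k\,d\mu\,d\mu$.

Let $A_\varepsilon$ be the operator of averaging over balls of radius $\varepsilon$. It is Hilbert--Schmidt, and Jensen's inequality gives $\|f-A_\varepsilon f\|^2\leq C\varepsilon^\alpha\mathcal E(f)$. Hence $L$ has compact resolvent.

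For $u\in\Lip(Z)$, the commutator $[L,u]$ has kernel $(u(\xi)-u(\eta))k(\xi,\eta)$. By~\eqref{eq:Schur} and Schur's test, its norm is at most a constant times the Lipschitz constant of $u$. Next let $f\in\Lip(Z)$, and set $v=U_gf$ and $\theta=j_g(\eta)/j_g(\xi)$. A change of variable using (G1) gives
\[
 \big(LU_g-j_g^\alpha U_gL\big)f(\xi)=\int k(\xi,\eta)\Big[\big(1-\theta^{\frac{Q-\alpha}2}\big)v(\xi)-\big(1-\theta^{-\frac\alpha2}\big)v(\eta)\Big]d\mu(\eta).
\]
As $|\theta-1|\leq C_g\,d(\xi,\eta)$, this operator is bounded as well. Therefore, on $\Lip(Z)$,
\[
 [L,\sigma_z(uU_g)]_\sigma=[L,uj_g^{\,i\alpha z}]U_g+uj_g^{\,i\alpha z}\big(LU_g-j_g^\alpha U_gL\big)
\]
is bounded, with norm $O(1+|z|)$ in horizontal strips.

It remains to pass from $\Lip(Z)$ to $\dom L$. Each $a\in\sA$ is bounded for the form norm, since Lipschitz multipliers and the maps $U_g$ are. Let $S$ be the bounded operator $[L,a]_\sigma$. The identity
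\[
 \mathcal E(f',af)=\mathcal E\big(\sigma_{-i}(a)^*f',f\big)+\langle f'|Sf\rangle,\qquad f,f'\in\Lip(Z),
\]
then extends to the form domain. It shows that $a$ preserves $\dom L$, and that $La=\sigma_{-i}(a)L+S$ there.

Thus $(\Lip(Z)\rtimes\Gamma,L^2(Z,\mu),L)_\sigma$ is a twisted spectral triple, and Theorem~\ref{thm:D} gives $N(L;\lambda)\sim c\lambda^{Q/\alpha}$. A potential $V\in C(Z)$ is fixed by $\sigma$. The semiclassical law is therefore~\eqref{eq:SC} with $q=1$ and with $h^\alpha$ in place of $h$. This proves Corollary~\ref{cor:E}.\hfill$\Box$

\begin{remark}
Formula~\eqref{eq:SC} applies equally to the nonlocal potentials $V=V^*=\sum f_gU_g$. The Weyl constant of $h^\alpha L+V$ is then computed in the Haagerup space $L_{Q/\alpha}$ of the factor $L^\infty(Z,\mu)\rtimes\Gamma$.
\end{remark}

\end{document}
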